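# Monodromy groups of abelian schemes in positive characteristic

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We solve the inverse monodromy problem for abelian schemes in every characteristic $p>0$. An algebraic subgroup $G$ of $GL(V)$, connected or not, is the geometric monodromy group of a direct summand of the Tate module of an abelian scheme over a projective curve over $\overline{\mathbb F}_p$ if and only if $G^0$ is semisimple. For connected $G$ we obtain abelian schemes of explicit dimension and determine the connected monodromy of their entire Tate module. For instance, $E_8^{119}$ occurs in dimension $29512$ for every $p$.

Key words: abelian schemes, monodromy groups, unitary Shimura varieties, Hecke correspondences.

MSC 2020: 11G10, 11G18, 14D05, 14G17.

**Contents**

§1. Introduction
§2. Tensor products of abelian schemes
§3. An abelian variety with monodromy of type $A_1$
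§4. Enlarging the monodromy
§5. Proofs of the main results
References

## §1. Introduction

**1.1. The problem.** Let $p\neq\ell$ be primes and let $k:=\overline{\mathbb F}_p$. Let $\mathcal F$ be a lisse $\ell$-adic sheaf on a normal, connected $k$-variety $X$. Its *monodromy group* is the Zariski closure of the image of $\pi_1(X,x)$ in $GL(\mathcal F_x)$. Suppose $\mathcal F$ is a direct summand of $V_\ell A\otimes\overline{\mathbb Q}_\ell$ for an abelian scheme $A$ over $X$. Then the identity component of this group is semisimple, by a theorem of Deligne ([De2, 1.3.9 and 3.4.12]). The inverse problem asks which groups and representations arise in this way for a given $p$.

**1.2. The main results.** Deligne's condition is the only one.

**Theorem 1.** *Let $G$ be an algebraic subgroup of $GL(V)$ over $\overline{\mathbb Q}_\ell$. The following are equivalent:*

**a)** *$G^0$ is semisimple;*

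**b)** *there are a smooth, projective, connected curve $X$ over $k$, an abelian scheme $A$ over $X$, and a direct summand of $V_\ell A\otimes\overline{\mathbb Q}_\ell$ whose monodromy group and stalk form a pair isomorphic to $(G,V)$.*

For connected groups we also control the other summands.

**Theorem 2.** *Let $G\subset GL(V)$ be a non-trivial, connected, split semisimple group over $\mathbb Q$. Let $w$ be the largest value taken on a weight of $V$ by the sum of the positive coroots. For every $p$ and every $n\ge 2w+3$ there is an abelian scheme $A$ of relative dimension $n\dim V$ over a smooth, projective, connected curve over $k$ with the following property. For every $\ell\ne p$, the identity component of the monodromy group of $V_\ell A\otimes\overline{\mathbb Q}_\ell$ is $G^n$, acting on*
$$\bigoplus_{i=1}^n (V_i\oplus V_i^\vee).$$
*Here $V_i$ is $V$ with $G^n$ acting through its $i$-th factor.*

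The adjoint representation of $E_8$ has $w=58$. This gives the example in the abstract.

**1.3. Earlier work.** In characteristic $0$ the simple factors of such monodromy groups are classical and act through minuscule weights ([Sa], [De1, 1.3]). Pink [Pi] proved the same for Galois representations over number fields. The study of these weights in characteristic $p$ goes back to Zarhin [Za]; see [BJ] for recent work in small dimension. The Kloosterman sheaves of [HNY] realize exceptional groups in cohomology of higher weight.

The closest work is Bültel's. For connected semisimple $G$ he constructed in [Bu1], by a deformation argument, families over projective curves in positive characteristic whose monodromy group maps onto $G$ and whose monodromy representation contains $V$. Related moduli spaces are studied in [Bu2]. Thus the occurrence of exceptional groups and of non-minuscule weights is his theorem. So is the idea of forming tensor products of abelian varieties of unitary type after moving their signatures in characteristic $p$.

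What we add is the realization of arbitrary component groups, which completes the classification, and the exact connected monodromy in an explicit dimension. Both results hold for every $p$, including $2$. The proof is $\ell$-adic and does not deform crystals with tensors.

**1.4. The approach.** There are four steps.

**S1.** Abelian schemes with an action of a CM field have a tensor product when their signatures have disjoint supports. In characteristic $0$ this is a CM twist in the sense of [De1, 2.3] and [vG]. We show that modulo $p$ it is functorial for all homomorphisms, including those which do not lift.

**S2.** Frobenius moves the support and does not change the Tate module. So a variety with small support has tensor powers. Starting from a Shimura curve, we get a variety $B$ whose monodromy is a principal $SL_2$ in $G$. The Casimir operator of $G$ is a quasi-endomorphism of the tensor square of $B$.

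**S3.** This endomorphism has bounded size on the translates of $B$ under $G(\mathbb Q_\ell)$, so it persists on their Zariski closure. A variant of an argument of Chai [Cha] shows that the closure has monodromy $G^n$.

**S4.** A finite group which supplies the components of $G$ acts on this closure with a fixed point. We twist by this action.

**1.5. Conventions and organization.** We put $O:=W(k)$, write $\sigma$ for its Frobenius automorphism, and fix an embedding $O\subset\mathbb C$. We trivialize $\mathbb Z_\ell(1)$ over $O$. A quasi-homomorphism is an element of $\mathrm{Hom}\otimes\mathbb Q$. A map of rational Tate modules is *realized* if a quasi-homomorphism induces it.

The letter $\Omega$ denotes an algebraically closed extension of $k$. An abelian variety over $\Omega$ has a model over a finitely generated extension of $k$. Its *monodromy algebra* is the Lie algebra of the Zariski closure of the $\ell$-adic Galois image for any such model.

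Steps S1 and S2 occupy §2 and §3. Steps S3 and S4 are in §4. The theorems are deduced in §5.

## §2. Tensor products of abelian schemes

**2.1. The field $E$.** Fix $p$, $\ell$ and $n\ge2$. By weak approximation there is a totally real field $F$ of degree $n$ in which $p$ is inert and $\ell$ splits completely. Let $E_0$ be an imaginary quadratic field in which $p$ and $\ell$ split. Put $E:=FE_0$ and $E_\ell:=E\otimes\mathbb Q_\ell$.

We have $pO_E=v\bar v$. The embeddings $O_E\to O$ which induce $v$ are $\tau_i=\sigma^i\tau_0$, with $i\in\mathbb Z/n$. The others are their complex conjugates $\bar\tau_i$. We fix a set $\Phi$ of $n$ primes of $E$ above $\ell$, one from each conjugate pair.

**2.2. $E$-schemes.** An *$E$-scheme* over an $O$-scheme is an abelian scheme $A$ with an action of $O_E$ and a polarization of degree prime to $p$ whose Rosati involution is complex conjugation on $E$. Its *rank* is $r=\dim(A)/n$. Let $a_i$ be the rank of the $\tau_i$-part of $\mathrm{Lie}(A)$; the $\bar\tau_i$-part then has rank $r-a_i$. We call $(a_i)$ the *signature* and put
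$$\mathrm{supp}(A):=\{i\in\mathbb Z/n\mid a_i\neq0\}.$$

The stack of $E$-schemes is smooth over $O$. If we fix the rank, the signature and the degree of the polarization, and add a level $N$ structure with $N\ge3$ prime to $p$, we get a smooth quasi-projective $O$-scheme ([Ko, §5]). This includes $p=2$. Indeed, $A[\bar v^\infty]$ is dual to $A[v^\infty]$, so deformations are governed by lifts of the Hodge filtration in the $\tau_i$-parts, with no further condition.

**2.2.1. Lemma.** *Let $A$ be an $E$-scheme over the fraction field of a discrete valuation ring which is an $O$-algebra. If $\mathrm{supp}(A)\ne\mathbb Z/n$, then $A$ has potentially good reduction.*

*Proof:* We can assume that $A$ extends to a semi-abelian scheme. The cocharacter group of the toric part of the special fibre is a projective $O_E$-module, say of rank $t$. This torus contributes $t$ dimensions to each $\tau_i$-part of the Lie algebra. So $t\le a_i$ for all $i$, and $t=0$. ∎

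**2.2.2. Lemma.** *Let $A'$ be an $O_E$-stable abelian subvariety of an $E$-scheme $A$ over $\Omega$. Let $\lambda'$ be a polarization of $A'$ inducing complex conjugation on $E$. Let a finite group $\Gamma$ act on $A'$ by $E$-linear quasi-automorphisms preserving $\lambda'$. Then $A'$ is $E$-isogenous to an $E$-scheme $B$ such that $\mathrm{supp}(B)\subset\mathrm{supp}(A)$, the polarization of $B$ corresponds to a positive rational multiple of $\lambda'$, and $\Gamma$ acts on $B$ by automorphisms.*

*Proof:* Choose an integer $c>0$ such that all $c\gamma$, $\gamma\in\Gamma$, are endomorphisms. Let $A''$ be the image of $A'\to (A')^\Gamma$, $x\mapsto(c\gamma x)_\gamma$. It is isogenous to $A'$, and $\Gamma$ acts on it by permuting coordinates. Also $\mathrm{Lie}(A'')\subset\mathrm{Lie}(A)^\Gamma$.

A multiple of $\lambda'$ gives a polarization of $A''$. The $p$-primary part of its kernel is $N_v\times N_{\bar v}$, where the two factors are isotropic and dual to each other. So the polarization descends to one of degree prime to $p$ on $B:=A''/N_{\bar v}$ ([Mu, §23]). The actions of $O_E$ and $\Gamma$ descend as well. Finally $B[v^\infty]=A''[v^\infty]$, which gives the assertion on supports. ∎

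**2.3. Quoted results.** We use the following two facts.

**2.3.1.** Hodge cycles on abelian varieties are absolute Hodge cycles, and they specialize in characteristic $0$ ([De3, 2.11 and 2.12]). Let $L$ be a field which embeds in $\mathbb C$. Then $h_1$ is a fully faithful functor from abelian varieties over $L$, up to isogeny, to the Tannakian category of motives for absolute Hodge cycles ([DM, §6]).

*It follows that an abelian motive $M$ over $L$ of Hodge type $\{(-1,0),(0,-1)\}$ is $h_1$ of an abelian variety over $L$.* Over $\mathbb C$ this is Riemann's theorem combined with Deligne's. By specialization $M_{L'}=h_1(C)$ for an abelian variety $C$ over a finite extension $L'$ of $L$. So $M$ is a direct summand of $h_1(\mathrm{Res}_{L'/L}C)$, and full faithfulness applies.

**2.3.2.** *Let $S$ be a smooth, connected $O$-scheme. An abelian variety over its function field whose $\ell$-adic Tate module is unramified on $S$ extends to an abelian scheme over $S$.*

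It extends over $S[1/p]$ by [Gr, §4], and over the generic points of $S_k$ by the Néron–Ogg–Shafarevich criterion. It then extends over $S$ by [VZ, Cor. 5], which gives this last extension property for smooth schemes over a discrete valuation ring of ramification index at most $p-1$. Homomorphisms extend because $S$ is normal ([FC, I.2.7]).

**2.4. Proposition.** *To two $E$-schemes $A$, $B$ with disjoint supports over an $O$-scheme one can attach an $E$-scheme $A\boxtimes B$ and an isomorphism*
$$T_\ell A\otimes_{O_E\otimes\mathbb Z_\ell}T_\ell B\simeq T_\ell(A\boxtimes B),\tag{1}$$
*compatibly with isomorphisms and base change, so that:*

**a)** *$\mathrm{supp}(A\boxtimes B)\subset\mathrm{supp}(A)\cup\mathrm{supp}(B)$;*

**b)** *for $\mu\in\Phi$, the Weil pairing between the $\mu$-part and the $\bar\mu$-part of (1) is the product of the two Weil pairings, times a non-zero constant independent of $A$ and $B$;*

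**c)** *the associativity, commutativity and distributivity isomorphisms for tensor products of Tate modules are realized;*

**d)** *let $f:A\to A'$ be an $E$-linear, prime-to-$p$ quasi-isogeny which respects the polarizations. Then $f\otimes1$ is realized by a quasi-isogeny $A\boxtimes B\to A'\boxtimes B$. If $f$ is an $\ell$-power quasi-isogeny, so is this one.*

*Proof:* Take an elliptic curve over $O$ with complex multiplication by $O_{E_0}$, acting on its Lie algebra through $\bar\tau_0$. Let $I$ be its tensor product with $O_E$ over $O_{E_0}$. It is an $E$-scheme of rank $1$ with empty support. The sheaf $T_\ell I$ is constant. We fix a generator of its $\mathbb Z_\ell$-dual over $O_E\otimes\mathbb Z_\ell$.

First let the base $S$ be smooth and connected, with function field $L$. Consider the motive
$$M:=h_1(A_L)\otimes_E h_1(B_L)\otimes_E h_1(I_L)^\vee .$$
For each $i$, one of $h_1(A)$ and $h_1(B)$ has $\tau_i$-part of pure type $(0,-1)$. The same holds for $h_1(I)$. So the $\tau_i$-part of $M$ has only the Hodge types of the remaining factor. The $\bar\tau_i$-part is its complex conjugate. By 2.3.1, $M=h_1(C)$ for an abelian variety $C$ over $L$. We choose $C$ in its isogeny class so that its lattice is the tensor product over $O_E$ of the three given lattices.

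The motive $M$ is cut out of the tensor product over $\mathbb Q$ by an idempotent of $E^{\otimes3}$. This idempotent is self-adjoint, and it is integral at $p$ because $E$ is unramified at $p$. So the tensor product of the polarizations restricts to a polarization of $M$ which is perfect at $p$. A fixed positive integer prime to $p$, depending only on $E$ and $I$, makes it integral. Thus $C$ is an $E$-scheme satisfying (1), a) and b). By 2.3.2 it extends over $S$, together with these structures. This is $A\boxtimes B$.

Properties c) and d) hold over $L$ because motives form a tensor category. The last assertion of d) is read off from the lattices. These properties extend over $S$ by 2.3.2.

Let $S'\to S$ be a morphism of smooth, connected $O$-schemes. It maps the generic point of $S'$ to a point of characteristic $0$. The Hodge cycle identifying $M$ with $h_1(C)$ specializes to that point. So the construction commutes with this base change, by the unique isomorphism compatible with (1).

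The construction therefore descends to the smooth stack of pairs $(A,B)$, and we define it over any base by pullback. The data occurring in c) and d) are also classified by smooth stacks, since prime-to-$p$ isogenies deform uniquely. So c) and d) hold over any base. ∎

**2.5. Proposition.** *Let $A$, $A'$, $B$ be $E$-schemes over $\Omega$. Assume that $\mathrm{supp}(B)$ is disjoint from $\mathrm{supp}(A)\cup\mathrm{supp}(A')$. For every $E$-linear quasi-homomorphism $f:A\to A'$, the map*
$$f\otimes1:V_\ell(A\boxtimes B)\to V_\ell(A'\boxtimes B)$$
*is realized.*

*Proof:* By distributivity, applied to $A\times A'$, we can assume $A'=A$. The elements $f$ for which the assertion holds form an $E$-subalgebra $D$ of $\mathrm{End}_E(A)\otimes\mathbb Q$.

Let $\dagger$ be the Rosati involution, and let $x\in\mathrm{End}_E(A)$ satisfy $x^\dagger=-x$. The elements $1\pm px$ are units of $\mathrm{End}_E(A)\otimes\mathbb Z_{(p)}$. The element
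$$u:=(1+px)(1-px)^{-1}$$
satisfies $u^\dagger u=1$. By 2.4 d), $u\in D$. Hence $u+1=2(1-px)^{-1}$ lies in $D$. So does its inverse, as $D$ has finite dimension. Thus $x\in D$.

A non-zero imaginary element of $E$ is central and carries symmetric elements to skew ones. So the skew elements span $\mathrm{End}_E(A)\otimes\mathbb Q$ over $E$, and $D$ is the whole algebra. ∎

**2.6. Frobenius shifts.** Let $A$ be an $E$-scheme over a $k$-scheme. Let $A^{\langle j\rangle}$ be its pullback by the $j$-th power of the absolute Frobenius of the base. We have
$$\mathrm{supp}(A^{\langle j\rangle})=\mathrm{supp}(A)+j.$$
We always identify $T_\ell A^{\langle j\rangle}$ with $T_\ell A$ through the relative Frobenius, which is an $E$-linear isogeny. This multiplies the Weil pairing by $p^j$.

Fix $d$ with $2d\le n$. If $\mathrm{supp}(A)\subset\{0,\dots,d-1\}$, we put
$$\mathrm{Sq}(A):=A\boxtimes A^{\langle d\rangle}.$$
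Its Tate module is the tensor square of $T_\ell A$ over $O_E\otimes\mathbb Z_\ell$. Its Weil pairing is determined by that of $A$.

## §3. An abelian variety with monodromy of type $A_1$

**3.1. The group data.** In §3 and §4, $G_0$ is a non-trivial, connected, split semisimple group over $\mathbb Q$ with a pinning, and $\mathfrak g:=\mathrm{Lie}(G_0)$. A finite group $\Gamma$ acts on $G_0$ by pinned automorphisms, and $V$ is a faithful rational representation of $G_0\rtimes\Gamma$.

Let $e_i,f_i,h_i$ be the Chevalley generators. Write the sum of the positive coroots as $h=\sum c_ih_i$; the $c_i$ are positive. The triple $(\sum e_i,\,h,\,\sum c_if_i)$ defines the principal homomorphism $\varphi:SL_2\to G_0$. It commutes with $\Gamma$ and is non-trivial in each simple factor of $\mathfrak g$. Let $w$ be the largest eigenvalue of $h$ on $V$. We put $d:=w+1$ and assume
$$n>2d.$$

The element $\varphi(-1)$ is central in $G_0\rtimes\Gamma$. Let $V=V^+\oplus V^-$ be its eigenspace decomposition. A zero summand is omitted in what follows.

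**3.1.1. Fact.** *There is a positive definite, $\Gamma$-invariant symmetric form $\beta$ on $V$ whose transposition $g\mapsto g^t$ preserves $G_0$ and satisfies $\varphi(s)^t=\varphi(s^t)$.*

*Proof:* We require $e_i^t=c_if_i$. Over $\mathbb R$ this is the usual contravariance condition for the Chevalley generators $c_i^{-1/2}e_i$ and $c_i^{1/2}f_i$. So it has a positive definite solution. The condition is linear over $\mathbb Q$, so it has a rational positive definite solution. We average this over $\Gamma$. ∎

The spaces $V^+$ and $V^-$ are orthogonal for $\beta$. We put
$$\mathbf G:=\prod_{\mu\in\Phi}G_{0,\mathbb Q_\ell}.$$
An element $(g_\mu)$ acts on $V\otimes E_\ell$ by $g_\mu$ on the $\mu$-part and by $(g_\mu^t)^{-1}$ on the $\bar\mu$-part. Let
$$\mathfrak s:=\bigoplus_{\mu\in\Phi}\varphi(\mathfrak{sl}_2)\subset\mathrm{Lie}(\mathbf G).$$

Let $\mathrm{Cas}\in\mathfrak g\otimes\mathfrak g\subset\mathrm{End}(V\otimes V)$ be the Casimir tensor of the trace form of $V$. Let $\mathcal R$ be the $\mathbb Q$-span of $\mathrm{Cas}$ and of the operators $a\otimes1$ with $a\in\mathrm{End}_{G_0}(V)$. Its elements commute with $G_0$ and preserve the four summands $V^a\otimes V^b$, $a,b\in\{+,-\}$. Conjugation by $\Gamma$ preserves $\mathcal R$.

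**3.2. A Shimura curve.** Consider $E$-schemes of rank $2$ with $a_0=1$ and all other $a_i$ zero. They exist over $\mathbb C$: take a skew-Hermitian form on $E^2$ with these signatures, and a lattice which is self-dual at the split prime $p$.

Let $M_0$ be a connected component of their moduli scheme, with level structure. It is smooth over $O$, and it is proper by 2.2.1. So its geometric fibres are connected, and $T_\ell$ has the same monodromy on $M_{0,k}$ as on $M_{0,\mathbb C}$ ([SGA1, X]). The latter is a quotient of the disc by an arithmetic subgroup of a unitary group in two variables. By Borel's density theorem, the connected monodromy group is $\prod_{\mu\in\Phi}SL_2$.

From now on $\Omega$ is an algebraic closure of the function field of $M_{0,k}$, and $U$ is the universal $E$-scheme over it. For $\mu\in\Phi$ we choose a basis of the $\mu$-part of $V_\ell U$ and take the dual basis of the $\bar\mu$-part. This gives $V_\ell U=\mathbb Q^2\otimes E_\ell$.

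For a tuple $\mathbf i=(i_1,\dots,i_e)$ of distinct elements of $\{0,\dots,n-1\}$, we put
$$U(\mathbf i):=U^{\langle i_1\rangle}\boxtimes\cdots\boxtimes U^{\langle i_e\rangle}.$$
Thus $V_\ell U(\mathbf i)=(\mathbb Q^2)^{\otimes e}\otimes E_\ell$.

**3.3. Lemma.** *Let $\mathbf i$ and $\mathbf j$ be such tuples of the same length $e<n$. Every $SL_2$-equivariant endomorphism of $(\mathbb Q^2)^{\otimes e}$ is realized by a quasi-homomorphism $U(\mathbf i)\to U(\mathbf j)$.*

*Proof:* We start with the identity map. Suppose the tuples differ in one entry. The identity of $V_\ell U$ is realized between any two Frobenius shifts of $U$. By 2.5 and commutativity, we can tensor this quasi-isogeny with the other factors one at a time.

Any two tuples are joined by such changes. Indeed, as $e<n$, an entry which occupies a value we need can first be moved to an unused value. So the identity is realized for all $\mathbf i$ and $\mathbf j$.

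By 2.4 c), a permutation of the tensor factors is realized from $U(\mathbf i)$ to the variety of the permuted tuple. Composing with the identity just constructed, we realize it from $U(\mathbf i)$ to $U(\mathbf j)$. Permutations span the equivariant endomorphisms, by Schur–Weyl duality. ∎

**3.4. Proposition.** *There are an $E$-scheme $B$ over $\Omega$, with support in $\{0,\dots,d-1\}$, and an identification $V_\ell B=V\otimes E_\ell$ such that:*

**a)** *$\mathbf G$ preserves the Weil pairing $\psi$ of $B$;*

**b)** *the monodromy algebra of $B$ is $\mathfrak s$;*

**c)** *the action of $\Gamma$ on $V$ comes from automorphisms of the $E$-scheme $B$;*

**d)** *every element of $\mathcal R$ is realized by a quasi-endomorphism of $\mathrm{Sq}(B)$.*

*Proof:* Let $d^+$ be the even element of $\{w,w+1\}$ and $d^-$ the odd one. For large $m$ we can embed $V^\pm$, as an $SL_2$-module, in
$$P^\pm:=(\mathbb Q^2)^{\otimes d^\pm}\otimes\mathbb Q^m .$$
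Put $U^\pm:=U(0,\dots,d^\pm-1)^m$, so that $V_\ell U^\pm=P^\pm\otimes E_\ell$. By 3.3, all of $\mathrm{End}_{SL_2}(P^\pm)$ is realized on $U^\pm$.

Let $\beta_0$ be the standard form on $P^\pm$. By 2.4 b), the Weil pairing between the $\mu$-part and the $\bar\mu$-part is a multiple of $\beta_0$, for each $\mu\in\Phi$. So the Rosati involution induces $\beta_0$-transposition on $\mathrm{End}_{SL_2}(P^\pm)$.

The orthogonal projector onto $V^\pm$ cuts out an $O_E$-stable abelian subvariety of $U^\pm$. On $V^\pm$ we write $\beta=\beta_0(b\,\cdot,\cdot)$. The operator $b$ commutes with $SL_2$, because both forms induce the usual transposition on $SL_2$. It is symmetric with positive eigenvalues. So composing the restricted polarization with a suitable multiple of $b$ gives another polarization ([Mu, §21]). Its pairings between conjugate parts are multiples of $\beta$.

The group $\Gamma$ commutes with $SL_2$. So it acts on this subvariety by quasi-automorphisms, and they preserve the new polarization. Lemma 2.2.2 now gives $E$-schemes $B^\pm$. We put $B:=B^+\times B^-$. Then a) and c) hold. All the identifications made are equivariant for an open subgroup of a Galois group, so b) follows from 3.2.

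For d), fix $a,b\in\{+,-\}$ and put $U':=U(d,\dots,d+d^b-1)^m$. The inclusion $V^a\subset P^a$ and the projection onto $V^a$ are realized between $B^a$ and $U^a$. By 2.6 and 3.3, the corresponding maps for $V^b\subset P^b$ are realized between $(B^b)^{\langle d\rangle}$ and $U'$. By 2.5, the variety $B^a\boxtimes(B^b)^{\langle d\rangle}$ is therefore, up to isogeny, the direct factor of $U^a\boxtimes U'$ given by
$$V^a\otimes V^b\subset P^a\otimes P^b.$$
By 2.4 c), $U^a\boxtimes U'$ is isogenous to $U(\mathbf i)^{m^2}$ for a tuple of length $d^a+d^b\le2d<n$. So 3.3 realizes all $SL_2$-equivariant endomorphisms of $V^a\otimes V^b$. Distributivity gives d). ∎

## §4. Enlarging the monodromy

**4.1. The group $J$.** Put $\Lambda:=T_\ell B\subset V\otimes E_\ell$. Let $R\subset\mathcal R$ be the lattice of elements which come from endomorphisms of $\mathrm{Sq}(B)$. By 3.4 c) it is stable under $\Gamma$.

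Let $J$ be the algebraic $\mathbb Q_\ell$-group of $E_\ell$-linear isometries $g$ of $(V\otimes E_\ell,\psi)$ such that $g\otimes g$ commutes with $R$. It contains $\mathbf G$ and is normalized by $\Gamma$. Let $K$ be the stabilizer of $\Lambda$ in $J(\mathbb Q_\ell)$. It is compact and open.

**4.1.1. Lemma.** *Every semisimple subalgebra of $\mathrm{Lie}(J)$ lies in $\mathrm{Lie}(\mathbf G)$.*

*Proof:* An element of $J$ is determined by its $\mu$-components, $\mu\in\Phi$. Each of them fixes $\mathrm{Cas}\in\mathrm{End}(V)\otimes\mathrm{End}(V)$ under conjugation. As $\mathrm{Cas}$ is a non-degenerate tensor in $\mathfrak g\otimes\mathfrak g$, each component normalizes $\mathfrak g$.

The normalizer of $\mathfrak g$ in $\mathfrak{gl}(V)$ is $\mathfrak g\oplus\mathrm{End}_{G_0}(V)$. The components also commute with $\mathrm{End}_{G_0}(V)$. So the $\mu$-component of $\mathrm{Lie}(J)$ lies in $(\mathfrak g\oplus\mathfrak z)\otimes\mathbb Q_\ell$, where $\mathfrak z$ is the centre of $\mathrm{End}_{G_0}(V)$. A semisimple algebra has trivial image in $\mathfrak z\otimes\mathbb Q_\ell$. ∎

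**4.2. A tower.** Fix $N\ge3$ prime to $p\ell$ and a level $N$ structure $\eta_B$ on $B$. Let $M$ be the moduli scheme over $k$ of $E$-schemes with level $N$ structure having the rank, signature and polarization degree of $B$.

Let $\widetilde Z$ classify triples $(A,\eta,\alpha)$ of the following kind. The pair $(A,\eta)$ is a point of $M$, and $\alpha:T_\ell A\simeq\Lambda$ is an $O_E$-linear isometry. We require that each $\rho\in R$, transported by $\alpha$, come from an endomorphism $u(\rho)$ of $\mathrm{Sq}(A)$.

The number $\mathrm{Tr}(u(\rho)u(\rho)^\dagger)$ can be computed on Tate modules, so it is the same as for $B$. Endomorphisms of a polarized abelian scheme for which this number is bounded are parametrized by a finite scheme over the base. Applying this to a basis of $R$, we get a finite $M$-scheme of triples $(A,\eta,u)$.

The isomorphism class of $T_\ell A$ with its $O_E$-action, pairing and operators is locally constant on this scheme. Let $Z$ be the union of the connected components on which it is that of $\Lambda$. Then:

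*$\widetilde Z$ is a pro-finite étale $K$-torsor over the quasi-projective $k$-scheme $Z$.*

**4.2.1. The Hecke action.** The action of $K$ on $\widetilde Z$ extends to $J(\mathbb Q_\ell)$ as follows. Let $g\in J(\mathbb Q_\ell)$. The lattice $\alpha^{-1}(g^{-1}\Lambda)$ defines an $\ell$-power quasi-isogeny $f:A\to A'$. As $g$ is an $E_\ell$-linear isometry, $A'$ inherits an $O_E$-action and a polarization of the same degree. We put
$$g(A,\eta,\alpha):=(A',\ \eta f^{-1},\ g\alpha f^{-1}).$$

We check that this is a point of $\widetilde Z$. By 2.4 d), $f\otimes f$ is realized by an $\ell$-power quasi-isogeny $\mathrm{Sq}(A)\to\mathrm{Sq}(A')$. It carries $u(\rho)$ to an element of $\mathrm{End}(\mathrm{Sq}(A'))\otimes\mathbb Z[1/\ell]$. This element acts on the tensor square of $\Lambda$ as
$$(g\otimes g)\rho(g\otimes g)^{-1}=\rho .$$
So it is integral at $\ell$ as well, and it is an endomorphism.

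**4.3. The closure of the orbit.** Put $\tilde z:=(B,\eta_B,\mathrm{id})\in\widetilde Z(\Omega)$, and let $z$ be its image in $Z$. Consider the closure in $\widetilde Z$ of the orbit $J(\mathbb Q_\ell)\tilde z$, with its reduced structure. Being $K$-stable, it is the inverse image of a reduced closed subscheme of $Z$.

Let $\widetilde Y$ and $Y$ be the normal loci of these two schemes. Then $\widetilde Y\to Y$ is a $K$-torsor, and $Y$ is of finite type. The set $\widetilde Y$ is non-empty and open in the closure of the orbit, so it meets the orbit. It is also $J(\mathbb Q_\ell)$-stable. Hence $\tilde z\in\widetilde Y$.

Let $\widetilde Y_0$ and $Y_0$ be the connected components containing $\tilde z$ and $z$. Let $\Sigma$ be the stabilizer of $\widetilde Y_0$ in $J(\mathbb Q_\ell)$. Then
$$\Pi:=\Sigma\cap K$$
is the image of $\pi_1(Y_0,z)$ in $GL(\Lambda)$.

**4.4. Theorem.** *The identity component of the Zariski closure of $\Pi$ is $\mathbf G$.*

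*Proof:* Let $\mathfrak h$ be the Lie algebra of this closure. It is semisimple by Deligne's theorem, so $\mathfrak h\subset\mathrm{Lie}(\mathbf G)$ by 4.1.1. It contains the monodromy algebra $\mathfrak s$ of the fibre $B$.

For $s\in\Sigma$, the group $s\Pi s^{-1}=\Sigma\cap sKs^{-1}$ is commensurable with $\Pi$. So $\Sigma$ normalizes $\mathfrak h$.

The orbits of $K$ on the connected components of $\widetilde Y$ correspond to the connected components of $Y$, which are finite in number. Applying this to the components $g\widetilde Y_0$, we find $g_1,\dots,g_t$ with
$$J(\mathbb Q_\ell)=\bigcup_{j=1}^t Kg_j\Sigma.\tag{2}$$

The trace form of $V\otimes E_\ell$ over $\mathbb Q_\ell$ is non-degenerate on $\mathfrak h$. Let $\pi$ be the orthogonal projector of $\mathrm{End}_{\mathbb Q_\ell}(V\otimes E_\ell)$ onto $\mathfrak h$. The group $\Sigma$ fixes $\pi$. By (2), the orbit of $\pi$ under $J(\mathbb Q_\ell)$ is compact.

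Let $x\in\mathrm{Lie}(\mathbf G)$ be nilpotent. The map $c\mapsto\exp(cx)\cdot\pi$ is a bounded polynomial map on $\mathbb Q_\ell$, so it is constant. Thus $x$ normalizes $\mathfrak h$. Such elements generate $\mathrm{Lie}(\mathbf G)$, because $\mathbf G$ is split semisimple. So $\mathfrak h$ is an ideal of $\mathrm{Lie}(\mathbf G)$.

Finally, $\mathfrak s$ has non-zero image in every simple factor. So $\mathfrak h=\mathrm{Lie}(\mathbf G)$. ∎

**4.5. Proposition.** *There is an $E$-scheme with the signature of $B$ over a normal, connected $k$-variety whose monodromy group is $\mathbf G\Gamma\subset GL(V\otimes E_\ell)$.*

*Proof:* We let $\Gamma$ act on the target of the level structures through $\eta_B$. It then acts on $\widetilde Z$ by
$$\gamma(A,\eta,\alpha):=(A,\gamma\eta,\gamma\alpha).$$
This is well defined because $\Gamma$ preserves $\Lambda$, $\psi$ and $R$. By 3.4 c), the action fixes $\tilde z$. It normalizes the actions of $K$ and of $J(\mathbb Q_\ell)$. So it preserves $\widetilde Y$ and $\widetilde Y_0$, and it descends to an action on $Y_0$ fixing $z$. The universal $E$-scheme over $Y_0$ is $\Gamma$-equivariant, and $\Gamma$ acts on its fibre at $z$ through the automorphisms of 3.4 c).

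Let $Q$ be a smooth, connected, affine $k$-variety with a free action of $\Gamma$, for instance an open subset of the regular representation. Put $Y_1:=(Y_0\times Q)/\Gamma$. This is a normal, connected variety, and the universal $E$-scheme descends to it.

The group $\pi_1(Y_1)$ is an extension of $\Gamma$ by $\pi_1(Y_0\times Q)$. The latter has image $\Pi$ in $GL(\Lambda)$. The fixed point $z$ gives a morphism $Q_\Omega/\Gamma\to Y_1$, and the fundamental group of its source maps onto the quotient $\Gamma$. Along this morphism the $E$-scheme pulls back to the twist of $B$ by the torsor $Q_\Omega\to Q_\Omega/\Gamma$. That twist has monodromy $\Gamma$. So the image of $\pi_1(Y_1)$ is $\Pi\Gamma$.

By 4.4, $(\Pi\cap\mathbf G(\mathbb Q_\ell))\Gamma$ is an open subgroup of $\Pi\Gamma$, and its Zariski closure is $\mathbf G\Gamma$. We pass to the corresponding finite étale cover of $Y_1$. ∎

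## §5. Proofs of the main results

**5.1. Lemma.** *In 4.5 the base can be taken to be a smooth, projective, connected curve.*

*Proof:* Shrinking the base does not change the monodromy, so we can assume it is smooth and affine. The image of its fundamental group is a compact $\ell$-adic Lie group. Its Frattini subgroup is therefore open ([Se, 10.6]) and defines a connected finite étale cover. By Bertini's theorem ([Jo, 6.3]), this cover remains connected over a general linear section $X^\circ$ of dimension one, which is smooth and connected. So $\pi_1(X^\circ)$ has the same image.

Put $L:=k(X^\circ)$. If $X^\circ$ is not projective, let $x$ run through its points at infinity. By 2.2.1, the $E$-scheme acquires good reduction over a finite separable extension $L'_x$ of the completion $L_x$. Choose $D$ divisible by all $[L'_x:L_x]$, and a point $x_0\in X^\circ$.

By weak approximation and Krasner's lemma, there is a separable extension $L'/L$ of degree $D$ with two properties. Its completions above each $x$ are copies of $L'_x$, and it is defined by a polynomial which is Eisenstein at $x_0$. Being totally ramified at $x_0$, the field $L'$ is linearly disjoint from the extension of $L$ cut out by the Tate module. So the monodromy does not change over $L'$. There is now good reduction at every place, and the Néron model is the required abelian scheme. ∎

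**5.2. The proof of Theorem 2.** Choose one prime $\ell\neq p$, and choose $E$ as in 2.1. Apply §3 and §4 with $G_0=G$ and $\Gamma=1$. The condition $n>2d$ reads $n\ge2w+3$. By 5.1 we get an abelian scheme $A$ of relative dimension $n\dim V$ over a projective curve. Its $\ell$-adic monodromy group is $\mathbf G\simeq G^n$, and by 3.1 this group acts on $\bigoplus_i(V_i\oplus V_i^\vee)$.

To reach the other primes, we descend $A$ and the curve to a finite field. The semisimplified Tate modules form a pure compatible system. By Chin's theorem ([Chi, Thm. 1.4]), the identity component of the arithmetic monodromy group of such a system, together with its tautological representation, is independent of $\ell$ after extension of scalars. The identity component of the geometric monodromy group is its derived group ([De2, 1.3.9 and 3.4.12]). This ends the proof. ∎

**5.3. The proof of Theorem 1.** The implication b) ⇒ a) is Deligne's theorem.

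Assume a). Replacing $(G,V)$ by $(G\times SL_2,\,V\oplus\overline{\mathbb Q}_\ell^{\,2})$ and taking the summand $V$ at the end, we can assume $G^0\ne1$. Fix a pinning of $G^0$, and let $G_0$ be the corresponding split $\mathbb Q$-form.

Let $\Gamma\subset G(\overline{\mathbb Q}_\ell)$ be the stabilizer of the pinning under conjugation. As $G^0$ is transitive on pinnings, $G=G^0\Gamma$. As $\Gamma\cap G^0$ is the centre of $G^0$, the group $\Gamma$ is finite. So the $\mathbb Q$-group $G_0\rtimes\Gamma$ maps onto $G$ over $\overline{\mathbb Q}_\ell$.

Every representation of this reductive group is a direct summand of a sum of copies of the regular representation. So there is a faithful rational representation $V_1$ of $G_0\rtimes\Gamma$ such that $V$ is a direct summand of $V_1\otimes\overline{\mathbb Q}_\ell$.

Apply 4.5 and 5.1 to $V_1$, with $n$ large. We get an $E$-scheme $A$ over a smooth, projective, connected curve, with monodromy group $\mathbf G\Gamma$. For $\mu\in\Phi$, this group acts on the $\mu$-part $V_1\otimes\mathbb Q_\ell$ of $V_\ell A$ through the whole of $(G_0\rtimes\Gamma)_{\mathbb Q_\ell}$. So $V$ defines a direct summand of $V_\ell A\otimes\overline{\mathbb Q}_\ell$. Its monodromy group is the image of $G_0\rtimes\Gamma$ in $GL(V)$, which is $G$. This ends the proof. ∎

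**5.4. Remarks. 1)** Every abelian variety over an infinite field is a quotient of a Jacobian. So each pair $(G,V)$ of Theorem 1 also occurs in the first cohomology of a family of curves over a dense open subset of $X$.

**2)** The construction depends on characteristic $p$ through 2.6. In characteristic $0$ an $E$-linear isogeny preserves the signature, so there is no analogue of $\mathrm{Sq}$.

**3)** We do not determine the least $n$ for which Theorem 2 holds, and we do not prescribe arithmetic monodromy groups.
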